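# The exact boundary for distribution-free detection of a submatrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro and Liu proved, under several side conditions, that the permutation scan test detects an elevated submatrix at the scan threshold of Butucea and Ingster. We remove these conditions, including one they could not eliminate. We then determine the optimal detection boundary for every shape of submatrix in their asymptotic regime, with exact constants outside the dense phase. It can lie strictly below the scan threshold. A single rank test attains it in every natural exponential family, and we prove a matching lower bound. For unbalanced shapes the constants appear to be new even for known Gaussian noise.

## 1. Setting and previous results

Fix a law $\nu$ with mean 0 and variance 1 such that $\psi(t)=\log\int e^{tx}\,\nu(dx)$ is finite on a maximal interval $[0,t_{\max})$ with $t_{\max}>0$. Let $\nu_t$ have density $f_t(x)=e^{tx-\psi(t)}$ with respect to $\nu$. By dominated convergence, as $t\downarrow0$,
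$$\psi(t)\sim t^2/2,\qquad \psi'(t)\sim t,\qquad \psi''(t)\to1.$$

We observe independent $X_v\sim\nu_{\theta_v}$ for $v\in[M]\times[N]$. Let $\mathbb S$ be the family of sets $I\times J$ with $|I|=m$ and $|J|=n$. Under the null, all $\theta_v=0$. Under the alternative, there is $S=I\times J\in\mathbb S$ with $\theta_v\ge\theta$ on $S$ and $\theta_v=0$ elsewhere.

*Power* means the worst-case power over this alternative. The level $\alpha\in(0,1)$ is fixed. A test is *distribution-free* if it has level $\alpha$ under every i.i.d. law. Put
$$p=\frac mM,\quad q=\frac nN,\quad a=\log\frac1p,\quad b=\log\frac1q,\quad \kappa=\frac{m^2}M,\quad \lambda=\frac{n^2}N,$$
$$\theta_{\rm scan}^2=\frac{2(ma+nb)}{mn},\qquad \theta_{\rm sum}^2=\frac1{\kappa\lambda}.$$
The basic regime of [1] is
$$m,n\to\infty,\qquad p,q\to0,\qquad \log(M\vee N)=o(m\wedge n).\tag{1}$$

Let $\operatorname{scan}(X)=\max_{S'\in\mathbb S}\sum_{v\in S'}X_v$. Let $\Pi_1$ be the group of permutations within rows, and $\Pi_2$ the group of all permutations of the entries. For either group, the permutation p-value $\mathfrak P$ is the fraction of $\pi$ with $\operatorname{scan}(X_\pi)\ge\operatorname{scan}(X)$.

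The best previous results I know of are the following.

* **Unknown $\nu$.** Arias-Castro and Liu [1, Theorem 2] show that the permutation scan has power tending to 1 if $\liminf\theta/\theta_{\rm scan}>1$. Besides (1), they assume:
  * $\log^3(M\vee N)=o(m\wedge n)$;
  * for $\Pi_1$, an exponential moment for the left tail;
  * either that $\nu$ has support bounded above, or that $\max\theta_v\le\bar\theta$ for a fixed $\bar\theta<t_{\max}$.

  They say that the last condition seems artificial but that they cannot eliminate it. Their rank scan loses a $\nu$-dependent factor in $\theta$, equal to $\sqrt{\pi/3}$ for Gaussian noise. Liu and Guo [2] adapt to unknown $(m,n)$ under the same conditions.
* **Known $\nu$, balanced shapes.** Butucea and Ingster [3] show that the boundary is $\theta_{\rm scan}\wedge\theta_{\rm sum}$, with the exact constant on $\theta_{\rm scan}$. Their lower bound needs $ma\asymp nb$, $\log a=o(b)$ and $\log b=o(a)$. Goswami and Mukherjee [4] find sharp risk asymptotics for Gaussian noise and comparable side lengths.
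* **Known Gaussian noise, all shapes.** Knight and Chhor [5] determine the minimax rate non-asymptotically, up to multiplicative constants.

## 2. New results

The first theorem concerns the test of [1], unchanged. Let $\Lambda=\log|\mathbb S|$, and let $D(t)=t\psi'(t)-\psi(t)$ be the Kullback–Leibler divergence of $\nu_t$ from $\nu$.

**Theorem 1.** *Let $\varepsilon=q$ for $\Pi_1$ and $\varepsilon=pq$ for $\Pi_2$. Suppose that*
$$\varepsilon\to0,\qquad \Lambda=O(mn),\qquad \liminf\frac{mnD(\theta)}{\Lambda}>1 .$$
*Then $\Lambda\to\infty$, and for some $c>0$ we have $\mathbb P(\mathfrak P\le e^{-c\Lambda})\to1$ uniformly over the alternative.*

Under (1), $\Lambda\sim ma+nb=o(mn)$, and the last hypothesis reads $\liminf\theta/\theta_{\rm scan}>1$. So Theorem 2 of [1] holds with all its side conditions deleted. The same is true for the Bonferroni test over all sizes in [2], since $MN=e^{o(\Lambda)}$. Theorem 1 also covers submatrices of logarithmic size, which (1) excludes.

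We now describe the optimal boundary. For $0\le G<A$ let
$$\rho(A,G)=\sup_{0<s\le1}\frac{sA-G}{s(1+s)}=\begin{cases}(\sqrt{A+G}-\sqrt G)^2,&G\le A/3,\\ (A-G)/2,&G\ge A/3.\end{cases}$$
This is the sparse-mixture boundary of Ingster [6] and Donoho and Jin [7], in homogeneous form. It satisfies $(A-G)/2\le\rho\le A$.

Transposing if necessary, assume $ma\ge nb$. Put $g=\log\frac m{nb}$, so that $nb/\kappa=e^{a-g}$, and define
$$x_*=\begin{cases}\rho(a,g_+)+nb/m,&g\le a/3,\\ \tfrac12\log(1+2nb/\kappa),&g>a/3,\end{cases}$$
$$\theta_1^2=\frac{2x_*}n,\qquad \theta_{\rm col}^2=\frac{2\rho(b,\log n)}\kappa\quad(\text{if }\lambda<1),\qquad \theta_{\rm row}^2=\frac{2\rho(a,\log m)}\lambda\quad(\text{if }\kappa<1).$$

Assume that each of $\kappa,\lambda$ either tends to 0 or is bounded away from 0, as is always true along subsequences. Let $\theta_*$ be the minimum of $\theta_1$, of $\theta_{\rm col}$ if $\lambda\to0$, and of $\theta_{\rm row}$ if $\kappa\to0$. Finally, let
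$$\theta_{\rm var}^2=\frac1{\max(\kappa\sqrt\lambda,\ \lambda\sqrt\kappa)}.$$

**Theorem 2.** *Assume (1).*

*(a) There is a rank test, depending only on $(M,N,m,n,\alpha)$, that has level $\alpha$ whenever the entries are exchangeable. For every $\nu$, its power tends to 1 if*
$$\liminf\theta/\theta_*>1\quad\text{or}\quad\theta/\theta_{\rm var}\to\infty .$$

*(b) Every distribution-free test has power at most $\alpha+o(1)$ if*
$$\limsup\theta/\theta_*<1\quad\text{and}\quad\theta/\theta_{\rm var}\to0 .$$

*(c) Suppose $\nu$ is known, so that level $\alpha$ is required only under $\nu$. With $\theta_{\rm sum}$ in place of $\theta_{\rm var}$, some test has power tending to 1 under the condition in (a), and every test has power at most $\alpha+o(1)$ under the condition in (b).*

**Examples.** Let $M=N$.

* If $m\sim N^{1/2}$ and $n\sim N^{1/4}$, the exact threshold is $\theta_*\sim\theta_{\rm scan}/2$. Not knowing $\nu$ costs nothing to first order.
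* If $m=n\sim N^\beta$, then $\theta_{\rm scan}$ is the exact distribution-free threshold for all $\beta<3/4$. Optimality previously followed only for $\beta<2/3$. For $\beta>3/4$ the distribution-free boundary is $N^{3/4}n^{-3/2}$. For every $\beta>2/3$, not knowing $\nu$ costs a power of $N$.

Section 7 removes the rank loss of [1] for within-row ranks as well, and treats unknown $(m,n)$.

The results are asymptotic, for fixed $\nu$. As in [3], the dense thresholds $\theta_{\rm var}$ and $\theta_{\rm sum}$ are rates. Like the scan, the rank test is not claimed to be computationally efficient.

**Sources of ideas.** Using row and column variances when the baseline is unknown, and matching the mean in the lower bound, follows Arias-Castro and Verzelen [8]. Combining a truncated statistic with a union bound over column sets appears in [5]. Adaptive rank scores go back to Hájek [9]. Permutation tests attaining the one-dimensional sparse-mixture boundary are in [10]. The fractional moments in Section 6 are in the style of Gallager [11].

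## 3. Preliminaries

We work with an arbitrary sequence of alternatives. We pass to subsequences freely, since it suffices to prove each convergence along a further subsequence of any given subsequence. Asymptotic inequalities are meant for all large indices, and "whp" means with probability tending to 1.

**Overlaps.** If $K$ is hypergeometric with mean $\mu$, then $\mathbb E\binom Kk\le\mu^k/k!$. Hence, for $z\ge0$ and $k\ge1$,
$$\mathbb E(1+z)^K\le e^{z\mu},\qquad \mathbb P(K=k)\le(e\mu/k)^k.\tag{2}$$

**Bounds on $x_*$.** Under (1),
$$x_*\le\min\{2a,\ 3\log(1+2nb/\kappa),\ nb/\kappa\}.\tag{3}$$
Indeed, if $g\le a/3$ then $x_*\le2a$ and $nb/\kappa\ge e^{2a/3}$. If $g>a/3$, the bounds follow directly from the definition. In particular $\theta_*^2\le\theta_1^2\le4a/n\to0$.

**Averaging over rows.** Let $f$ be the likelihood ratio of one active entry. Let $\mathbb P_0$ be the null law, and $\mathbb P_S$ the law with active set $S=I\times J$. For $J_0\subset[N]$, write $f_{i,J_0}$ for the product of $f$ over the entries in $\{i\}\times J_0$, and put
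$$B(J_0)=\prod_{i=1}^M(1-p+pf_{i,J_0}).$$
Then $\mathbb E_0B(J_0)=1$. Applying the AM–GM inequality to the $M$ row expectations gives, for $J_0\subset J$ and real $t$,
$$\mathbb E_SB(J_0)^t\le\big[\mathbb E_0(1-p+pf_{1,J_0})^{1+t}\big]^M.\tag{4}$$

## 4. Proof of Theorem 1

**Lemma 1.** *Suppose each entry in $S$ stochastically dominates a law $Q$, and let $Y_1,\dots,Y_{mn}$ be i.i.d. with law $Q$. Fix $t\in(0,t_{\max})$ and put $\chi=(\mathbb Ef_t(Y_1)-1)_+$. For all $u,\beta>0$,*
$$\mathbb P(\mathfrak P>\beta)\le\mathbb P\Big(\sum_k\log f_t(Y_k)<\Lambda+\varepsilon mn\chi+u\Big)+\frac{e^{-u}}\beta .$$

*Proof.* Couple $X\ge X^0$, where $X^0$ has independent entries, equals $X$ off $S$, and has law $Q$ on $S$. Put $\Delta=\sum_{v\in S}(X_v-X_v^0)$. For every $\pi$,
$$\operatorname{scan}(X_\pi)\le\operatorname{scan}(X^0_\pi)+\Delta,\qquad \operatorname{scan}(X)\ge\sum_{v\in S}X_v^0+\Delta.$$
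The excess $\Delta$ cancels, so $\mathfrak P\le\mathbb P_\pi\big(\operatorname{scan}(X^0_\pi)\ge\sum_SX^0_v\big)$.

Put $y=\Lambda+\varepsilon mn\chi+u$. On the event $\prod_Sf_t(X_v^0)\ge e^y$, we therefore have
$$\mathfrak P\le Z:=e^{-y}\sum_{S'\in\mathbb S}\mathbb E_\pi\prod_{v\in\pi(S')}f_t(X^0_v).$$
For either group, $|\pi(S')\cap S|$ is a sum of independent hypergeometric variables with total mean at most $\varepsilon mn$. By (2),
$$\mathbb EZ\le e^{-y}\sum_{S'}\mathbb E_\pi(1+\chi)^{|\pi(S')\cap S|}\le e^{-u}.$$
Markov's inequality finishes the proof. ∎

*Proof of Theorem 1.* Since $|\mathbb S|\ge1/(pq)\ge1/\varepsilon$, we have $\Lambda\to\infty$ and hence $mn\to\infty$. Fix $\delta>0$ with $mnD(\theta)\ge(1+4\delta)\Lambda$.

The function $D$ is continuous and strictly increasing, with $D(0)=0$. Let $t<\theta$ solve $mnD(t)=(1+3\delta)\Lambda$. We may assume $\Lambda/(mn)\to d<\infty$. Then $(1+3\delta)d<\sup D$, so $t\to t_0\in[0,t_{\max})$. Recall that $\nu_t$ is stochastically increasing in $t$.

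If $t_0=0$, apply Lemma 1 with $t$ and $Q=\nu_t$. Here $\chi\sim t^2=O(\Lambda/(mn))$. The sum in the lemma has mean $(1+3\delta)\Lambda$ and variance $mnt^2\psi''(t)=O(\Lambda)$.

If $t_0>0$, fix $t_1\in(0,t_0)$ and $y_0<\infty$ such that $Y=\min(Y',y_0)$, with $Y'\sim\nu_{t_1}$, satisfies $\mathbb E\log f_{t_1}(Y)>(1+2\delta)d$. Apply Lemma 1 with $t_1$ and the law of $Y$. Now $\chi$ is a finite constant, $mn=O(\Lambda)$, and the law of large numbers applies.

In both cases $\varepsilon mn\chi=o(\Lambda)$, and the sum exceeds $(1+2\delta)\Lambda$ whp. Take $u=\delta\Lambda$ and $\beta=e^{-\delta\Lambda/2}$. ∎

## 5. Proof of Theorem 2(a)

### 5.1 The test

Let $R_v\in[MN]$ be the ranks, with ties broken uniformly at random. The test uses two statistics.

The first is of Kruskal–Wallis type. With $\tilde R_v=(R_v-\frac12)/(MN)-\frac12$, put
$$T_{\rm col}=\Big[\frac1M\sum_j\Big(\sum_i\tilde R_{ij}\Big)^2\Big]^{1/2}-\sqrt{N/12}.$$
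Define $T_{\rm row}$ by transposition, and let $T=T_{\rm col}\vee T_{\rm row}$.

The second mixes over a fixed list of score functions. For each $k\ge2$, choose a countable dense subset of the concave sequences $(c_0,\dots,c_k)$ with $c_0=c_k=0$. Each such sequence gives a concave polynomial
$$H(u)=\sum_jc_j\binom kju^j(1-u)^{k-j}$$
and a *score* $h=-H'$. Every score is nondecreasing and Lipschitz on $[0,1]$, with integral 0. List all these scores as $h_1,h_2,\dots$

Let $\bar h(i)$ be the average of $h$ over $[\frac{i-1}{MN},\frac i{MN}]$. Put
$$\mathcal E(h,\tau)=\frac1{|\mathbb S|}\sum_{S'\in\mathbb S}\prod_{v\in S'}\big(1+\tau\bar h(R_v)\big)$$
if $\tau\|h\|_\infty\le\frac12$, and $\mathcal E(h,\tau)=0$ otherwise. Let
$$\mathcal E=\frac13\sum_\tau\sum_{k\ge1}2^{-k}\mathcal E(h_k,\tau),$$
where $\tau$ ranges over those of $\theta_1,\theta_{\rm col},\theta_{\rm row}$ that are defined.

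**The test rejects if $\mathcal E\ge2/\alpha$ or if $T$ exceeds its null $(1-\alpha/2)$-quantile.**

Under exchangeability the ranks form a uniform permutation. Since $\sum_i\bar h(i)=0$, Maclaurin's inequality for elementary symmetric means shows that each product above has expectation at most 1. So $\mathbb E\,\mathcal E\le1$, and the test has level $\alpha$.

### 5.2 Comparison with a bounded score

Let $F^{-1}$ be the quantile function of $\nu$. Write $X_v=F^{-1}(U_v)$, where the $U_v\in(0,1)$ are independent with densities $f_{\theta_v}\circ F^{-1}$. These densities are constant on the interval belonging to any atom of $\nu$. So we may take $R$ to be the ranks of $U$.

Define
$$\Psi_t(u)=\int_u^1\big(f_t(F^{-1}(y))-1\big)\,dy,\qquad \Psi(u)=\int_u^1F^{-1}(y)\,dy.$$
Then $\mathbb P(U_v\le u)=u-\Psi_{\theta_v}(u)$. Both $\Psi_t$ and $\Psi$ are concave and vanish at 0 and 1. Moreover, $\Psi_t$ is nondecreasing in $t$, $\Psi>0$ on $(0,1)$, and $\|\Psi'\|_2=1$. By dominated convergence, $\Psi_t(u)/t\to\Psi(u)$ as $t\downarrow0$.

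**Lemma 2.** *Let $\tau\to0$ and $\liminf\theta/\tau>1$. There is a fixed score $h=-H'$ in the list with $\|h\|_2>1$ and $\Psi_{\theta_v}\ge\tau H$ for all $v\in S$. Consequently we can couple $U\ge V$, where the $V_v$ are independent, $V_v=U_v$ off $S$, and $V_v$ has density $1+\tau h$ on $S$.*

*Proof.* Fix $1<r_1<r_0$ with $\theta\ge r_0\tau$. The Bernstein polynomials $\mathcal B_k\Psi$ converge uniformly to $\Psi$. For absolutely continuous $G$, the quantity $\|G'\|_2^2$ is the supremum of $\sum(\Delta G)^2/\Delta u$ over partitions. It is therefore lower semicontinuous under uniform convergence, and $r_1\|(\mathcal B_k\Psi)'\|_2>1$ for some $k$.

Choose $(c_j)$ in our dense set so close to $(r_1\Psi(j/k))_j$ that $\|H'\|_2>1$ and $c_j<r_0\Psi(j/k)$ for $0<j<k$. Eventually $\tau c_j\le\Psi_{r_0\tau}(j/k)$ for every $j$. By Jensen's inequality,
$$\Psi_{\theta_v}\ge\Psi_{r_0\tau}\ge\mathcal B_k\Psi_{r_0\tau}\ge\tau H.$$
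The density $1+\tau h$ has distribution function $u-\tau H(u)$, which gives the coupling. ∎

Put $w=(mn)^{-1}\sum_{v\in S}\int_0^1\Psi_{\theta_v}$. Let $\hat F$ be the empirical distribution function of all the $U_v$, and let $\bar F=\mathbb E\hat F$ and $\eta=\|\hat F-\bar F\|_\infty$. Then
$$u-2pqw\le\bar F(u)\le u,\qquad \mathbb E\eta\le4/\sqrt{MN}.\tag{5}$$
The first bound holds because a nonnegative concave function on $[0,1]$ is at most twice its integral. For the second, symmetrization bounds $MN\,\mathbb E\eta$ by twice the expected maximum modulus of a simple random walk of length $MN$. Doob's inequality bounds that expected maximum by $2\sqrt{MN}$.

### 5.3 The statistic $T$

**Lemma 3.** *Under the null, $T=O_P(1)$. Under the alternative, $T\to\infty$ in probability if $w/\theta_{\rm var}\to\infty$.*

*Proof.* Put $W_v=\bar F(U_v)-\frac12$ and $Z_j=M^{-1/2}\sum_iW_{ij}$. Since $R_v=MN\hat F(U_v)$, (5) gives
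$$T_{\rm col}=\|Z\|-\sqrt{N/12}+O_P(1).$$
The $Z_j$ are independent with bounded fourth central moments, so $\operatorname{Var}\|Z\|^2=O(N+\mathbb E\|Z\|^2)$. Hence $\|Z\|=(\mathbb E\|Z\|^2)^{1/2}+O_P(1)$ whenever $\mathbb E\|Z\|^2\ge N/12$. Under the null $\mathbb E\|Z\|^2=N/12$. The same argument applies to $T_{\rm row}$, which proves the first claim.

For the second claim, assume by symmetry that $\kappa\ge\lambda$; the convention $ma\ge nb$ is not used here. Then $m^2w^2=M\lambda^{-1/2}(w/\theta_{\rm var})^2\to\infty$, because $\lambda\le\kappa\le M$.

Let $\mu_v=\mathbb EW_v$. The average of the laws of the $W_v$ is uniform on $[-\frac12,\frac12]$. Thus $\sum\mu_v=0$ and $\sum\mathbb EW_v^2=MN/12$. Also $\mu_v\ge-pqw$, with equality off $S$. It follows that
$$\sum_v\mu_v^2\le\tfrac12\sum_v|\mu_v|\le mnw,\qquad \sum_{j\in J}\sum_{i=1}^M\mu_{ij}=(1-q)mnw .$$
By Cauchy–Schwarz,
$$\mathbb E\|Z\|^2-\frac N{12}\ge\frac nM\big((1-q)^2m^2w^2-mw\big)\sim\sqrt N\,(w/\theta_{\rm var})^2 .$$
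So $(\mathbb E\|Z\|^2)^{1/2}-\sqrt{N/12}\to\infty$. ∎

### 5.4 The likelihood ratio for a bounded score

**Lemma 4.** *Let $\xi_1,\dots,\xi_d$ be independent. Under a null they all have law $Q_0$. Under an alternative, some $k$ of them have law $Q_1$ instead. Put $A=\log(d/k)$. Suppose, for fixed $\gamma>0$ and $r>1$, that*
$$G\ge\gamma A,\qquad A-G\to\infty,\qquad u:=ke^{-G}\ge1,\qquad x\sim r\rho(A,G).$$
*Suppose also that, for each fixed real $t$,*
$$\log\mathbb E_{Q_0}e^{t\xi}=(t^2-t+o(1))x,\qquad \log\mathbb E_{Q_1}e^{t\xi}=(t^2+t+o(1))x.\tag{6}$$
*Then, along a subsequence, there are $c>0$ and a test of size at most $\exp(-ue^{cx})$ whose power tends to 1.*

*Proof.* We have $x\to\infty$ and $x\le2rA$. Assume $A/x\to\zeta\in(0,\infty]$, and let $s$ be the point of $[0,1]$ nearest to $(\zeta-1)/2$. Put
$$\Delta=G-sA+s(1+s)x,\qquad W=ue^\Delta=ke^{-sA+s(1+s)x}.$$
If $s\ge\gamma/2$, then $\Delta\ge s(1+s)(x-\rho(A,G))$ by the definition of $\rho$. Otherwise $\Delta\ge\gamma A/2$. In either case $\Delta\ge4cx$ for some fixed $c>0$.

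Let $Y=\min(1,e^{\xi-A})$. From $Y^2\le e^{(1+s)(\xi-A)}$ and $Y\le e^{\xi-A}$ we get
$$d\,\mathbb E_{Q_0}Y^2\le We^{o(x)},\qquad k\,\mathbb E_{Q_0}Y\le We^{-(1-s)A-s(1+s)x+o(x)}\le We^{-c'x}$$
for some fixed $c'>0$. Next, write
$$Y=e^{s(\xi-A)}\exp\{-s(\xi-A)_+-(1-s)(A-\xi)_+\}.$$
Under $Q_1$ tilted by $e^{s\xi}$, (6) and Chernoff's bound give $\xi/x\to1+2s$ in probability. By the choice of $s$, the expression in braces is then $o_P(x)$. Therefore $k\,\mathbb E_{Q_1}Y\ge We^{-o(x)}$.

Reject when $\sum_i(Y_i-\mathbb E_{Q_0}Y)\ge We^{-cx}$. By Bernstein's inequality the size is at most $\exp(-We^{-3cx})\le\exp(-ue^{cx})$.

Under the alternative, the statistic has mean $\mu\sim k\,\mathbb E_{Q_1}Y\ge We^{-o(x)}$. Its variance is at most $We^{o(x)}+k\,\mathbb E_{Q_1}Y$. This is $o(\mu^2)$ because $W\ge e^{4cx}$, so Chebyshev's inequality finishes the proof. ∎

**Lemma 5.** *Let $\tau\to0$, let $h$ and $V$ be as in Lemma 2, and put*
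$$\mathcal L=|\mathbb S|^{-1}\sum_{S'\in\mathbb S}\prod_{v\in S'}(1+\tau h(V_v)).$$
*Along a subsequence there is $c>0$ such that, whp:*

1. *$\log\mathcal L\ge cnb$, if $\tau=\theta_1$;*
2. *$\log\mathcal L\ge\lambda^{-c}$, if $\tau=\theta_{\rm col}$, $\lambda\to0$ and $\liminf(\log n)/b>0$;*
3. *$\log\mathcal L\ge\kappa^{-c}$, if $\tau=\theta_{\rm row}$, $\kappa\to0$ and $\liminf(\log m)/a>0$.*

*Proof.* Here $\mathbb P_0$ is the i.i.d. uniform law and $f=1+\tau h$. The variable $\mathcal L$ is the likelihood ratio of the uniform mixture of the $\mathbb P_S$, and its law under $\mathbb P_S$ does not depend on $S$. So if some test has size at most $e^{-y}$ and power tending to 1, then
$$\mathbb P_S(\mathcal L\le e^{y/2})\le o(1)+e^{-y/2}.$$
It therefore suffices to exhibit tests.

Put $r=\|h\|_2^2>1$ and fix $r'\in(1,r)$. For $t=O(\tau)$, Taylor expansion shows that $\log\mathbb Ee^{th(V_v)}$ equals
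$$(r+O(\tau))\frac{t^2}2\ \text{ off }S,\qquad (r+O(\tau))\frac{t^2}2+(r+O(\tau))t\tau\ \text{ on }S.\tag{7}$$

For claim 2, put $x=r\kappa\tau^2/2$ and $\xi_j=p\tau\sum_ih(V_{ij})-x$. By (7), these variables satisfy (6). Apply Lemma 4 with $(d,k,G,u)=(N,n,\log n,1)$, and note that $x\ge\frac12\log(1/\lambda)$. Claim 3 follows by transposition.

For claim 1 we may assume that one of the following three cases holds.

*Case (i): $g_+=o(a)$.* Then $mx_*\sim ma+nb\sim\Lambda$. Under $\mathbb P_S$, the variable $\log\prod_Sf(V_v)$ has mean $(r+o(1))\Lambda$ and variance $O(\Lambda)$. Reject if $\max_{S'}\prod_{S'}f(V_v)\ge e^{r'\Lambda}$. The power tends to 1, and the size is at most $e^{-(r'-1)\Lambda}$.

*Case (ii): $\liminf g/a>0$ and $a-g\to\infty$.* Then $x_*\sim\rho(a,g)$. For each set $J'$ of $n$ columns, put $\xi_i=\tau\sum_{j\in J'}h(V_{ij})-x$ with $x=rx_*$. For $J'=J$, (7) gives (6). Apply the test of Lemma 4 with $(d,k,G,u)=(M,m,g,nb)$ to every $J'$, and reject if any of these tests rejects. Since $\binom Nn\le e^{n(b+1)}$, the size is at most $e^{-nb}$.

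*Case (iii): $a-g$ is bounded above.* Then $n\tau^2=\log(1+2nb/\kappa)$ is bounded. By Bernoulli's inequality,
$$\chi:=\operatorname{Var}_0f_{1,J}=(1+r\tau^2)^n-1=(1+2nb/\kappa)^{r+o(1)}-1\ge(r-o(1))\,2nb/\kappa.$$
For $y\ge0$ we have $|y-1|^3\le y^3-3y+2$. Hence
$$\mathbb E_0|f_{1,J}-1|^3\le\mathbb E_0f_{1,J}^3-1=O(n\tau^2)=O(\chi).$$
Fix $s>0$ with $(1-s)r>r'$. For $z\ge-\frac12$,
$$(1+z)^{1-s}\le1+(1-s)z-\tfrac12s(1-s)z^2+C|z|^3.$$
Taking $z=p(f_{1,J}-1)$ in (4) gives
$$\mathbb E_SB(J)^{-s}\le\exp\{-s(1-s-o(1))\kappa\chi/2\}\le\exp\{-s((1-s)r-o(1))nb\}.$$
Thus $B(J)\ge e^{r'nb}$ whp. The test that rejects when $\max_{|J'|=n}B(J')\ge e^{r'nb}$ has size at most $e^{-(r'-1-o(1))nb}$. ∎

### 5.5 Conclusion of the proof

By Lemma 3, the critical value of $T$ is bounded above. So it suffices to show that $T$ or $\mathcal E$ diverges in probability.

Suppose first that $\liminf\theta/\theta_*>1$. We can choose $\tau\sim\theta_*$ satisfying one of the three hypotheses of Lemma 5. There are only two possible obstructions, and (3) deals with both:

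* If $\theta_*=\theta_{\rm col}$ and $\log n=o(b)$, then $\theta_*^2\sim2b/\kappa\ge\theta_1^2$, so we may take $\tau=\theta_1$.
* If $\theta_*=\theta_{\rm row}$ and $\log m=o(a)$, then $\theta_*^2\sim2a/\lambda\gg4a/n\ge\theta_1^2$, which is impossible.

Take $h$ and $V$ from Lemma 2. Then $w\ge\tau\int H$, so $\tau=O(w)$. If $w/\theta_{\rm var}\to\infty$, Lemma 3 applies. We may therefore assume $w=O(\theta_{\rm var})$, which gives
$$(\tau^2+\tau w)\kappa\lambda=O\big(\sqrt{\kappa\wedge\lambda}\big).$$

By (5), $R_v/(MN)\ge V_v-2pqw-\eta$ for all $v$. Since $h$ is nondecreasing and Lipschitz,
$$1+\tau\bar h(R_v)\ge(1+\tau h(V_v))\exp\Big\{-C\tau\Big(pqw+\eta+\frac1{MN}\Big)\Big\}.\tag{8}$$
Every product in $\mathcal E(h,\tau)$ has $mn$ factors. Therefore
$$\log\mathcal E(h,\tau)\ge\log\mathcal L-O_P\big(\tau w\kappa\lambda+\tau\sqrt{\kappa\lambda}\big)\ge\log\mathcal L-O_P\big((\kappa\wedge\lambda)^{1/2}+(\kappa\wedge\lambda)^{1/4}\big).$$
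Under hypothesis 1 of Lemma 5, the error is $O_P(\sqrt n)=o_P(nb)$. Under hypotheses 2 and 3 it is $o_P(1)$. The score $h$ has a fixed positive weight in $\mathcal E$, so $\mathcal E\to\infty$ in probability.

Now suppose $\theta/\theta_{\rm var}\to\infty$. If $\theta$ is bounded away from 0, the case just treated applies. If $\theta\to0$, then $w\ge\frac12\Psi_\theta(\frac12)\ge c\theta$ for a fixed $c>0$, and Lemma 3 applies. ∎

## 6. Proof of Theorem 2(b) and (c)

For the upper bound in (c), combine the rank test with the test based on $\sum_vX_v$, each at level $\alpha/2$. Only the case $\theta\to0$, $\theta/\theta_{\rm sum}\to\infty$ remains to be checked. By stochastic monotonicity of the sum, take $\theta_v=\theta$ on $S$. The sum then has mean $(1+o(1))mn\theta\gg\sqrt{MN}$ and variance $O(MN)$, as required.

### 6.1 Set-up for the lower bounds

Assume $\limsup\theta/\theta_*<1$, so that $\theta\to0$. Take $\theta_v=\theta$ on $S$ and $f=f_\theta$. Define
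$$\sigma^2=\frac{\int f^2d\nu-1}{1-pq}\sim\theta^2,\qquad x=\frac{n\sigma^2}2,\qquad \Gamma(l)=\frac{\kappa(e^{\sigma^2l}-1)}l\quad(l>0).$$
Fix $\delta\in(0,1)$ with $\sigma^2\le(1-\delta)\theta_*^2$. Then $x\le(1-\delta)x_*$. The function $\Gamma$ is increasing and convex, and
$$\kappa\sigma^2\le\Gamma(l)\le\kappa\sigma^2e^{\sigma^2l}.$$

Let $\mathbb P_1$ be the uniform mixture of the $\mathbb P_S$. We show that it is within $o(1)$ in total variation of an i.i.d. law, which bounds the power by $\alpha+o(1)$.

Any likelihood ratio $\mathcal L=dQ/dP$ satisfies
$$\mathbb E_Q\min(\mathcal L,2)-1=\mathbb E_P\min\{(\mathcal L-1)^2,1\},\tag{9}$$
because $y\min(y,2)-2y+1=\min\{(y-1)^2,1\}$ for $y\ge0$. If the left side tends to 0, then $\mathcal L\to1$ in $P$-probability, and the total variation distance tends to 0. By symmetry we may fix $S=I\times J$. It then suffices to split the likelihood ratio into a part with $\mathbb P_S$-mean at most $1+o(1)$ and a part tending to 0 in $\mathbb P_S$-probability.

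Let $S'=I'\times J'$ be uniform on $\mathbb S$. The overlaps $K=|I\cap I'|$ and $L=|J\cap J'|$ are independent and hypergeometric, with means $\kappa$ and $\lambda$. For a fixed $c\in(0,1)$, split
$$\frac{d\mathbb P_1}{d\mathbb P_0}=\mathbb E_{S'}\prod_{v\in S'}f(X_v)=\mathcal L_{\le}+\mathcal L_{>}$$
according to whether $L\le cn$ or $L>cn$.

### 6.2 Large overlaps

For a set $\mathcal A$ of overlap values, let $Z_{\mathcal A}=\mathbb E_{J'}[B(J');\,L\in\mathcal A]$. Under $\mathbb P_S$, the conditional mean of $B(J')$ given the columns in $J$ is $B(J\cap J')$. Also $\mathbb P(J\cap J'=J_0)\le q^{|J_0|}$. For $0<s\le1$, conditional Jensen and the subadditivity of $y\mapsto y^s$ give
$$\mathbb E_SZ_{\mathcal A}^s\le\sum_{l\in\mathcal A}\binom nle^{-slb}\beta_s(l),\tag{10}$$
where $\beta_s(l)=\mathbb E_SB(J_0)^s$ for any $J_0\subset J$ of size $l$.

We need two bounds on $\beta_s$. For $z\ge-p$, Taylor's formula gives
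$$(1+z)^{1+s}\le1+(1+s)z+\frac{s(1+s)}{2(1-p)}z^2.$$
So by (4), for every $s\in(0,1]$,
$$\log\beta_s(l)\le\frac{s(1+s)}{2(1-p)}\,l\,\Gamma(l).\tag{11}$$
Alternatively, bound each row outside $I$ by 1 using Jensen's inequality, and each row in $I$ by subadditivity. Since $\log\int f^s\,d\nu_\theta=\psi((1+s)\theta)-(1+s)\psi(\theta)$, for fixed $s$ this gives
$$\log\beta_s(l)\le m\log\Big(1+\exp\{-sa+(1+o(1))s(1+s)xl/n\}\Big).\tag{12}$$

**Lemma 6.** *For every fixed $c\in(0,1)$, both $Z_{(cn,n]}$ and $\mathcal L_>$ tend to 0 in $\mathbb P_S$-probability.*

*Proof.* We claim that, for some fixed $s\in(0,1]$ and uniformly in $l\le n$,
$$\log\beta_s(l)\le s(1-\delta/3)lb+o(nb).\tag{13}$$

*Suppose $g>a/3$.* Then $e^{2x}\le(1+2nb/\kappa)^{1-\delta}\le1+2(1-\delta)nb/\kappa$. So $\Gamma(l)\le\Gamma(n)\le2(1-\delta)b$. Use (11) with $s=\delta/2$.

*Suppose $g\le a/3$ and $nb\asymp ma$.* Then $m=o(nb)$ and $x\le(1-\delta)(a+nb/m)$. With $s=\delta/2$, the exponent in (12) is at most $s(1-\delta/3)lb/m$. This gives (13) with error $m\log2$.

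*Suppose $g\le a/3$ and $nb=o(ma)$.* Assume $g_+/a\to\gamma$. Then $x/a\le(1-\delta)\rho(1,\gamma)+o(1)$. By the definition of $\rho$, some fixed $s\in(0,1]$ satisfies
$$s-\gamma>(1-\delta)s(1+s)\rho(1,\gamma).$$
Since $m=nb\,e^g$, (12) gives
$$\log\beta_s(l)\le nb\exp\{g-sa+(1+o(1))s(1+s)x\}=o(nb).$$

This proves (13). By (10),
$$\mathbb E_SZ_{(cn,n]}^s\le2^n\exp\{-s\delta cnb/3+o(nb)\}\le e^{-c'nb}$$
for some fixed $c'>0$.

Finally, $B(J')$ is the average of $\prod_{I'\times J'}f$ over a set $I'$ that contains each row independently with probability $p$. This set has size exactly $m$ with probability at least $1/(M+1)$, because $m$ is the mode. Hence $\mathcal L_>\le(M+1)Z_{(cn,n]}$. Since $\log M=o(n)$, Markov's inequality finishes the proof. ∎

### 6.3 Small overlaps

Along a subsequence, one of the four cases below holds. In the first three we take $c=1/20$. By (2),
$$\mathbb E_S\mathcal L_\le\le\mathbb E[e^{\sigma^2KL};\,L\le cn]\le\mathbb E[e^{L\Gamma(L)};\,L\le cn],\tag{14}$$
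where $L\Gamma(L)=0$ at $L=0$. By (3), $2nb/\kappa\ge e^{x/3}-1$. Therefore
$$x\to\infty\quad\Longrightarrow\quad\Gamma(cn)\le40\,b\,\frac{e^{x/10}-1}{e^{x/3}-1}=o(b).\tag{15}$$

**Case 1: $\lambda\to0$ and $x\to\infty$.** We first check that $\kappa\sigma^2\le(1-\delta)\log(1/\lambda)$. If $\log n\ge b/3$, this is the inequality $\sigma^2\le(1-\delta)\theta_{\rm col}^2$. Otherwise $\log(1/\lambda)\ge2b/3$, while $\kappa\sigma^2=o(b)$ by (15).

It follows that
$$\Gamma(l)\le(1-\delta/2)\log(l/\lambda)$$
holds at $l=1$. By (15) it also holds at $l=cn$. The left side is convex and the right side is concave, so it holds on all of $[1,cn]$. By (2) and (14),
$$\mathbb E_S\mathcal L_\le\le1+\sum_{l\ge1}(e\lambda^{\delta/2})^l=1+o(1).$$

**Case 2: $\kappa\to0$.** Here $\lambda\sigma^2\le(1-\delta)\log(1/\kappa)$. If $\log m\ge a/3$, this is the inequality $\sigma^2\le(1-\delta)\theta_{\rm row}^2$. Otherwise $\log(1/\kappa)\ge2a/3$, while $\lambda\sigma^2=2qx\le4qa$.

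Put $l_0=(1-\delta/2)\sigma^{-2}\log(1/\kappa)$. Then $l_0\to\infty$ and $l_0\ge(1+\delta/2)\lambda$. For $L\le l_0$ we have $L\Gamma(L)\le\kappa^{\delta/2}$, so this range contributes at most $1+o(1)$ to (14).

By (3) and $b\le n$,
$$\Gamma(cn)\le\frac{20\kappa}n\Big(1+\frac{2nb}\kappa\Big)^{3/10}\to0.$$
Fix $t>0$ with $e^t-1<(1+\delta/2)t$. By (2), the range $l_0<L\le cn$ contributes at most
$$\exp\{\lambda(e^t-1)-(t-\Gamma(cn))l_0\}\to0.$$

In Cases 1 and 2, Lemma 6 and (9) now give $\|\mathbb P_1-\mathbb P_0\|_{\rm TV}\to0$.

**Case 3: $\kappa$ and $\lambda$ are bounded away from 0.** This is the only case that uses $\theta/\theta_{\rm var}\to0$. Put $\varepsilon=pq$, and let $\bar{\mathbb P}_0$ be the i.i.d. law with marginal $\bar\nu=(1-\varepsilon)\nu+\varepsilon\nu_\theta$.

The function $\phi=(f-1)/(1-\varepsilon+\varepsilon f)$ has $\bar\nu$-mean 0 and $\bar\nu$-variance $\bar\sigma^2\le\sigma^2$. For any set $S''$ of entries,
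$$\frac{d\mathbb P_{S''}}{d\bar{\mathbb P}_0}=\prod_v\big(1+(1_{S''}(v)-\varepsilon)\phi(X_v)\big).$$
Consequently,
$$\mathbb E_S\frac{d\mathbb P_{S''}}{d\bar{\mathbb P}_0}=\prod_v\big(1+\bar\sigma^2(1_S(v)-\varepsilon)(1_{S''}(v)-\varepsilon)\big)\le e^{\bar\sigma^2(|S\cap S''|-\varepsilon|S''|)}.$$

Let $\Xi=d\mathbb P_0/d\bar{\mathbb P}_0$, so that $d\mathbb P_1/d\bar{\mathbb P}_0=\Xi\mathcal L_\le+\Xi\mathcal L_>$. Taking $S''=\emptyset$ gives $\mathbb E_S\Xi\le1$. So $\Xi\mathcal L_>\to0$ in probability by Lemma 6. Taking $S''=S'$ and using (2) gives
$$\mathbb E_S[\Xi\mathcal L_\le]\le\mathbb E\big[\exp\{\kappa(e^{\bar\sigma^2L}-1)-\bar\sigma^2\kappa\lambda\};\,L\le cn\big].\tag{16}$$

We have $\sigma^2\kappa\sqrt\lambda\to0$ and $\sigma^2\lambda\sqrt\kappa\to0$, and hence $\sigma^2\kappa\to0$. Let $l_0=\omega\lambda$, where $\omega\to\infty$ so slowly that $l_0\le cn$ and $\sigma^2l_0\sqrt\kappa\to0$.

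For $L\le l_0$, the exponent in (16) is $y(L-\lambda)+o(1)$ uniformly, with $y=\bar\sigma^2\kappa$. By (2), this range contributes at most
$$\exp\{\lambda(e^y-1-y)+o(1)\}=1+o(1).$$

For $L>l_0$, the exponent is at most $L\Gamma(L)$. We have $\Gamma(l_0)\to0$. Also $\Gamma(cn)=o(b)$: use (15) if $x\to\infty$, and $\sigma^2\kappa\to0$ if $x$ is bounded. By convexity, $\Gamma(l)\le\frac12\log(l/\lambda)$ on $[l_0,cn]$. By (2), this range contributes at most $\sum_{l\ge1}(e/\sqrt\omega)^l\to0$.

Thus $\|\mathbb P_1-\bar{\mathbb P}_0\|_{\rm TV}\to0$, which is what (b) requires.

For (c), the hypothesis $\theta^2\kappa\lambda\to0$ implies $\theta/\theta_{\rm var}\to0$ in the present case. It also gives $\chi^2(\bar{\mathbb P}_0\|\mathbb P_0)\le e^{\sigma^2\kappa\lambda}-1\to0$. Hence $\|\mathbb P_1-\mathbb P_0\|_{\rm TV}\to0$.

**Case 4: $\lambda\to0$ and $x$ is bounded.** Let $\mathbb P_1'$ be the mixture in which the number of active rows is ${\rm Bin}(M,p)$ instead of $m$. Its likelihood ratio with respect to $\mathbb P_0$ is $Z_{[0,n]}$.

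We first show that $\|\mathbb P_1-\mathbb P_1'\|_{\rm TV}\to0$. Compare the mixtures with $k$ and $k'>k$ active rows. Revealing the active columns and $k$ randomly chosen active rows can only increase their distance. One active row has $\chi^2$-divergence at most $e^{2x}$ from a null row. So by (2), the conditional $\chi^2$-divergence is at most
$$\exp\{e^{2x}(k'-k)^2/(M-k)\}-1.$$
Since ${\rm Bin}(M,p)=m+O_P(\sqrt m)$ and $m/M\to0$, the claim follows by averaging over the number of rows.

Write $\rho=\rho(b,\log n)$. We have $\kappa\sigma^2\le2(1-\delta)\rho$, and $x$ is bounded. So we can fix $c$ small enough that
$$\frac{\Gamma(cn)}{2(1-p)}\le(1-\delta/2)\rho.$$
Let $s$ attain the supremum defining $\rho$, so that $sb-\log n=s(1+s)\rho$. By (10), (11) and $\binom nl\le n^l$,
$$\mathbb E_S\min(Z_{[1,cn]},1)\le\mathbb E_SZ_{[1,cn]}^s\le\sum_{l\ge1}e^{-l\delta s\rho/2}.$$
This tends to 0 because $s\rho\to\infty$. Indeed, if $\log n\ge b/3$, then $s=1$ and $\rho=\frac12\log(1/\lambda)$. Otherwise $\rho\ge b/3$ and $s\ge(\log n)/b$.

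Together with $\mathbb E_SZ_{\{0\}}\le1$ and Lemma 6, this shows that $\min(Z_{[0,n]},2)$ has mean at most $1+o(1)$ under $\mathbb P_1$. The same then holds under $\mathbb P_1'$. By (9), $\|\mathbb P_1'-\mathbb P_0\|_{\rm TV}\to0$, and therefore $\|\mathbb P_1-\mathbb P_0\|_{\rm TV}\to0$.

This completes the proof of Theorem 2. ∎

## 7. Two complements

**Unknown size.** The statistic $T$ does not depend on $(m,n)$. Averaging $\mathcal E$ over all sizes $m'<M$, $n'<N$ preserves the level, and lowers $\log\mathcal E$ by at most $\log(MN)=o(n)$. Suppose that each of $\kappa,\lambda$ that tends to 0 does so faster than every power of $1/\log(MN)$. Then this loss is negligible against all three bounds of Lemma 5, so Theorem 2(a) holds without knowledge of $(m,n)$. This includes every regime in which $M,m,n$ are of the order of fixed powers of $N$.

**Within-row ranks.** If different rows are not comparable, ranks still reach the scan threshold with no loss.

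**Proposition 3.** *Assume (1). There is a test based on within-row ranks that has level $\alpha$ under every $\Pi_1$-invariant law. For every $\nu$, its power tends to 1 if $\liminf\theta/\theta_{\rm scan}>1$.*

*Proof.* Define $\mathcal E(h,\tau)$ using within-row ranks, with $\bar h$ averaged over intervals of length $1/N$. Take $\tau=\theta_{\rm scan}$, and reject if $\sum_k2^{-k}\mathcal E(h_k,\tau)\ge1/\alpha$. Under the null the row rankings are independent uniform permutations. Maclaurin's inequality in each row gives the level.

Under the alternative, take $h$ and $V$ from Lemma 2. Lowering $U$ to $V$ can only lower the ordered ranks of the active entries in each row. So it can only lower $\prod_S(1+\tau\bar h(R_v))$.

As in (5), the rank of $V_{ij}$ in row $i$ is at least $N(V_{ij}-q\tau\|H\|_\infty-\eta_i)$, where $\eta_i\ge0$ and $\mathbb E\eta_i\le4/\sqrt N$. As in (8),
$$\log\prod_{v\in S}(1+\tau\bar h(R_v))\ge\sum_{v\in S}\log(1+\tau h(V_v))-O_P\big(mn\tau(q\tau+N^{-1/2})\big).$$
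Since $N\tau^2\ge2a\to\infty$ and $mn\tau^2/2\sim\Lambda$, the right side is $(\|h\|_2^2+o_P(1))\Lambda$. Hence
$$\log\mathcal E(h,\tau)\ge(\|h\|_2^2-1+o_P(1))\Lambda\to\infty.\qquad∎$$
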